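\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{cthm}{Theorem}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{exa}[equation]{Example}

\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\Db}{\mathsf{D}^{\mathrm{b}}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\FPD}{\mathsf{FPD}}
\newcommand{\fpd}{\mathsf{fpd}}
\newcommand{\RHom}{\mathsf{R}\mathrm{Hom}}
\newcommand{\Lotimes}{\otimes^{\mathsf{L}}}
\newcommand{\projdim}{\operatorname{proj\,dim}}
\newcommand{\flatdim}{\operatorname{flat\,dim}}
\newcommand{\amp}{\operatorname{amp}}
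\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Spec}{\operatorname{Spec}}

\begin{document}
\title{An elementary approach to finitistic dimensions over commutative DG-rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a commutative noetherian non-positive DG-ring with bounded cohomology. Bird, Shaul, Sridhar and Williamson showed that $\projdim_A(M)\le\dim(\HH^0(A))-\inf(M)$ for every bounded DG-module $M$ of finite flat dimension, and that the big finitistic projective dimension $\FPD(A)$ lies between $\dim(\HH^0(A))-\amp(A)$ and $\dim(\HH^0(A))$. We give short proofs of these results using Koszul complexes, Zorn's lemma and induction on Krull dimension. The classical theorems for rings are not assumed. The same proofs show that $\FPD(A)$ is the maximum of $\dim(\HH^0(A)/\q)-\amp(A_\q)$ over the minimal primes $\q$ of $\HH^0(A)$.
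\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Commutative DG-rings arise whenever one forms a Koszul complex or a derived tensor product of commutative rings, and it is natural to ask how much of homological commutative algebra survives over them. A basic test case is the big finitistic projective dimension, which records how large a finite projective dimension can be. For a commutative noetherian ring it equals the Krull dimension: the lower bound is due to Bass~\cite{Bass}, and the upper bound to Raynaud and Gruson~\cite{RG}.

Both bounds were extended to DG-rings by Bird, Shaul, Sridhar and Williamson~\cite{BSSW}. The purpose of this paper is to prove their three main theorems, in full generality, by elementary means. All DG-rings are non-positive and cohomologically graded. The first theorem is \cite[Theorem 5.2]{BSSW}, and it is contained in Theorem~\ref{thm:upper} below.

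\begin{cthm}\label{A}
Let $A$ be a commutative noetherian DG-ring with bounded cohomology. Every non-zero $M\in\Db(A)$ of finite flat dimension satisfies
\[
\projdim_A(M)\le\dim(\HH^0(A))-\inf(M).
\]
\end{cthm}

The proof in \cite{BSSW}, which is the only earlier one known to us, has three stages. Local DG-rings with a dualizing DG-module are treated by amplitude inequalities and Minamoto's sppj resolutions. General local DG-rings are reached by derived completion and faithfully flat descent. The global case then rests on the semi-flat-cotorsion replacements of Nakamura and Thompson~\cite{NT}.

None of these tools is needed here. Write $R=\HH^0(A)$, and let $\kappa(\p)$ be the residue field at a prime $\p$ of $R$. We prove two inequalities about the fibres $\kappa(\p)\Lotimes_AM$:
\begin{align}
-\inf(\kappa(\p)\Lotimes_AM)&\le\hgt(\p)-\amp(A_\p)-\inf(M),\label{eq:local}\\
\projdim_A(M)&\le\sup\nolimits_\p\{\dim(R/\p)-\inf(\kappa(\p)\Lotimes_AM)\}\qquad\text{if }\dim(R)<\infty.\label{eq:global}
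\end{align}
Since $\hgt(\p)+\dim(R/\p)\le\dim(R)$, Theorem~\ref{A} follows. The first inequality comes from a socle element in the lowest cohomology of a Koszul complex. For the second, one reduces to a domain $R$ with fraction field $Q$, and builds $Q/R$ out of flat modules over the rings $R/sR$, which have smaller dimension. The theorem of Raynaud and Gruson is not an input, so it is reproved along the way.

The second theorem is \cite[Theorem 6.5]{BSSW}. A sharper form appears as Theorem~\ref{thm:construction}.

\begin{cthm}\label{B}
Let $A$ be as in Theorem~\ref{A}. For each integer $n$ with $0\le n\le\dim(\HH^0(A))$, some $M\in\Db(A)$ satisfies $\projdim_A(M)=n$, $\sup(M)=0$ and $\inf(M)\ge\inf(A)$.
\end{cthm}

As in \cite{BSSW}, following Bass, we take $M$ to be a localized Koszul complex. There the sequence defining it is found using derived completion and Shaul's results on Cohen-Macaulay loci~\cite{ShLoci}. We find it with the principal ideal theorem.

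The third theorem concerns the invariant
\[
\FPD(A)=\sup\{\projdim_A(M)+\inf(M)\mid 0\ne M\in\Db(A),\ \projdim_A(M)<\infty\}.
\]
Its inequalities are \cite[Theorem 7.2]{BSSW}. The exact formula, proved in Theorem~\ref{thm:FPD}, appears to be new.

\begin{cthm}\label{C}
Let $A$ be as in Theorem~\ref{A}, with $d=\dim(\HH^0(A))$ finite. Then $d-\amp(A)\le\FPD(A)\le d$. More precisely,
\[
\FPD(A)=\max\{\dim(\HH^0(A)/\q)-\amp(A_\q)\mid \q\text{ a minimal prime of }\HH^0(A)\}.
\]
\end{cthm}

Several ingredients have precedents. Inequality \eqref{eq:local} is of Auslander--Buchsbaum type, and its proof adapts the classical socle argument; see \cite{AB,FI} for rings and \cite{Minamoto} for DG-rings. An estimate shaped like \eqref{eq:global}, with localizations in place of fibres, underlies \cite[Theorem 4.9]{NT} and \cite[Section 5]{BSSW}. A related proof of the bound for flat modules, by localization functors and cosupport, is due to Nakamura and Yoshino~\cite[Theorem 4.1]{NY}. Our use of Zorn's lemma is modelled on Baer's criterion and on Auslander's lemma about well-ordered filtrations~\cite{Auslander}. Noetherian induction that compares a flat module with its reductions modulo elements and with a localization is used in \cite{PS,HPS}, for countable multiplicative sets. Finally, Ferraro~\cite{Ferraro} computed $\FPD(A)$ for a family of examples by localizing to a component on which the amplitude drops. Theorem~\ref{C} shows that this phenomenon governs $\FPD(A)$ in general.

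After fixing notation in Section~\ref{sec:prelim}, we prove \eqref{eq:local} in Section~\ref{sec:fibres}, and \eqref{eq:global} and Theorem~\ref{A} in Section~\ref{sec:global}. Theorems~\ref{B} and~\ref{C} are proved in Sections~\ref{sec:construction} and~\ref{sec:fpd}.

\section{DG-rings and their homological dimensions}\label{sec:prelim}
\subsection{Notation and conventions}
From now on, $A$ is a commutative non-positive DG-ring such that $R=\HH^0(A)$ is a non-zero noetherian ring and $\bigoplus_i\HH^i(A)$ is a finitely generated $R$-module. This is the meaning of \emph{noetherian with bounded cohomology}, and it allows $A$ to be an ordinary ring. We use the basic formalism of derived categories, for which see \cite{Yebook}, and textbook commutative algebra.

For $M$ in the derived category $\D(A)$, the numbers $\inf(M)$ and $\sup(M)$ are the infimum and supremum of $\{i\mid\HH^i(M)\neq0\}$, and $\amp(M)=\sup(M)-\inf(M)$. In particular $\inf(0)=+\infty$. The subcategories $\D^-(A)$ and $\Db(A)$ consist of the objects whose cohomology is bounded above, respectively bounded. Modules over $R$ are viewed as DG-modules through $A\to R$. By truncation, each $N\in\Db(A)$ is a finite iterated extension of the objects $\HH^j(N)[-j]$.

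Each element of $R$ acts on DG-modules through a fixed lift to $A^0$. Localizing over $A^0$ gives DG-modules $M_s\cong A_s\Lotimes_AM$ for $s\in R$ and $M_\p\cong A_\p\Lotimes_AM$ for $\p\in\Spec(R)$, with cohomology $\HH^i(M)_s$ and $\HH^i(M)_\p$. Note that $\amp(A_\p)=-\inf(A_\p)$.

For $x\in R$, let $K(M;x)$ be the cone of multiplication by $x$ on $M$. There are exact sequences
\begin{equation}\label{eq:koszul}
0\to\HH^i(M)/x\HH^i(M)\to\HH^i(K(M;x))\to\{z\in\HH^{i+1}(M)\mid xz=0\}\to0.
\end{equation}
Iterating defines the Koszul complex $K(M;\underline x)\cong K(A;\underline x)\Lotimes_AM$ on a finite sequence $\underline x$. Its formation commutes with localization.

\subsection{Projective and flat dimension}
We work with the same dimensions as \cite[Definition 2.1]{BSSW}. As usual, $\Ext^i_A(M,N)=\HH^i(\RHom_A(M,N))$ and $\Tor^A_i(N,M)=\HH^{-i}(N\Lotimes_AM)$.

\begin{dfn}
Let $M\in\D(A)$ and $b\in\mathbb Z$.
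\begin{itemize}
\item[(i)] $\projdim_A(M)\le b$ means that $\Ext^i_A(M,N)=0$ for all $N\in\Db(A)$ and $i>b+\sup(N)$.
\item[(ii)] $\flatdim_A(M)\le b$ means that $\Tor_i^A(N,M)=0$ for all $N\in\Db(A)$ and $i>b-\inf(N)$.
\end{itemize}
Each dimension is the infimum of the integers $b$ for which the condition holds.
\end{dfn}

With $(-)^*=\Hom_{\mathbb Z}(-,\mathbb Q/\mathbb Z)$, adjunction gives $\Tor_i^A(N,M)^*\cong\Ext^i_A(M,N^*)$. Hence $\flatdim_A(M)\le\projdim_A(M)$. The following standard d\'evissage reduces the computation of projective dimension to complexes over domains; compare \cite[Corollary 2.3]{BSSW}.

\begin{lem}\label{lem:domain}
Let $M\in\D(A)$. Then $\projdim_A(M)\le b$ if and only if $\Ext^i_A(M,N)=0$ for all $R$-modules $N$ and all $i>b$. Moreover,
\[
\projdim_A(M)=\sup\{\projdim_{R/\p}(R/\p\Lotimes_AM)\mid\p\in\Spec(R)\}.
\]
\end{lem}
\begin{proof}
The first assertion follows by truncation. As $R$ is noetherian, some product of primes $\p_1\cdots\p_r$ is zero. Every $R$-module $N$ then has the finite filtration $N\supseteq\p_1N\supseteq\p_1\p_2N\supseteq\dots\supseteq0$, whose $j$th quotient is an $R/\p_j$-module. So it suffices to test against $R/\p$-modules $N$, for all primes $\p$. For these, $\Ext^i_A(M,N)\cong\Ext^i_{R/\p}(R/\p\Lotimes_AM,N)$ by adjunction.
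\end{proof}

\section{Bounding the fibres of a DG-module}\label{sec:fibres}
In this section we establish \eqref{eq:local}. It is the only step in the proof of Theorem~\ref{A} that uses finiteness of flat dimension.

\begin{prop}\label{prop:fibre}
Let $0\neq M\in\Db(A)$ have finite flat dimension, and let $\p\in\Spec(R)$. Then
\[
-\inf(\kappa(\p)\Lotimes_AM)\le\hgt(\p)-\amp(A_\p)-\inf(M).
\]
\end{prop}
\begin{proof}
Put $\kappa=\kappa(\p)$, $h=\hgt(\p)$ and $t=\inf(\kappa\Lotimes_AM)$. Finite flat dimension gives $t>-\infty$, and the claim is trivial if $t=+\infty$, so let $t$ be an integer.

Choose $x_1,\dots,x_h\in\p$ forming a system of parameters of $R_\p$, and set $K=K(A_\p;\underline x)$ and $a=\inf(K)$. By \eqref{eq:koszul}, the total cohomology of $K$ is finitely generated over $R_\p$ and killed by a power of each $x_j$, so it has finite length. The same sequences give
\begin{equation}\label{eq:two}
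a\le\inf(A_\p)=-\amp(A_\p)\qquad\text{and}\qquad\inf(K\Lotimes_AM)\ge\inf(M)-h,
\end{equation}
the first by Nakayama's lemma, and the second because $K\Lotimes_AM\cong K(M_\p;\underline x)$.

The non-zero finite length module $\HH^a(K)$ contains a copy of $\kappa$. Composing this inclusion with the truncation map $\HH^a(K)[-a]\to K$ and taking the cone gives a triangle
\[
\kappa[-a]\to K\to C\to\kappa[-a+1],
\]
in which $\HH^a(C)=\HH^a(K)/\kappa$ and $\HH^j(C)=\HH^j(K)$ for $j\ne a$. Thus $C$ is a finite iterated extension of objects $\kappa[-j]$ with $j\ge a$, and so $\inf(C\Lotimes_AM)\ge a+t$. Tensoring the triangle with $M$ now yields an exact sequence
\[
0=\HH^{a+t-1}(C\Lotimes_AM)\to\HH^t(\kappa\Lotimes_AM)\to\HH^{a+t}(K\Lotimes_AM).
\]
The middle term is non-zero, so $\inf(K\Lotimes_AM)\le a+t$. By \eqref{eq:two}, we get $\inf(M)-h\le t-\amp(A_\p)$.
\end{proof}

\section{From fibres to projective dimension}\label{sec:global}
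Our aim now is to prove \eqref{eq:global} and deduce Theorem~\ref{A}. The induction on dimension is driven by the next lemma. Its idea is that one can climb from a domain to its fraction field through flat submodules, dividing by one element at a time.

\begin{lem}\label{lem:zorn}
Let $R$ be a domain with fraction field $Q$, let $X\in\D^-(R)$, and let $c\in\mathbb Z$. Suppose that $\projdim_R((F/sF)\Lotimes_RX)\le c$ for every flat $R$-module $F$ and every non-zero $s\in R$. Then $\projdim_R((Q/R)\Lotimes_RX)\le c$.
\end{lem}
\begin{proof}
Fix an $R$-module $N$ and $i>c$. Represent $\RHom_R(X,N)$ by a bounded below complex $(I,\partial)$ of injective modules, so that
\[
\Ext^i_R(L\Lotimes_RX,N)\cong\HH^i(\Hom_R(L,I))
\]
for every $R$-module $L$. Given $f\colon Q/R\to I^i$ with $\partial f=0$, we must show that $f$ is a coboundary.

Consider the pairs $(F,g)$, where $F$ is a flat submodule of $Q$ containing $R$ and $g\colon F/R\to I^{i-1}$ satisfies $\partial g=f|_{F/R}$. Order them by extension. One such pair is $(R,0)$, and the union of a chain of flat submodules is flat. Zorn's lemma therefore provides a maximal pair $(F,g)$.

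Let $0\ne s\in R$, and put $F'=\{z/s\mid z\in F\}$, a submodule of $Q$ containing $F$. Multiplication by $s$ gives isomorphisms $F'\cong F$ and $F'/F\cong F/sF$. Hence $F'$ is flat and $\HH^i(\Hom_R(F'/F,I))=0$. As $I^{i-1}$ is injective, $g$ extends to a map $g'\colon F'/R\to I^{i-1}$. The cocycle $f|_{F'/R}-\partial g'$ factors through $F'/F$, so it equals $\partial u$ for some $u\colon F'/R\to I^{i-1}$ that vanishes on $F/R$. The pair $(F',g'+u)$ extends $(F,g)$, and maximality forces $F'=F$. Since $s$ was arbitrary, $F=Q$ and $f=\partial g$.
\end{proof}

We can now bound projective dimension in terms of fibres. For $M\in\D(A)$ and $\p\in\Spec(R)$, write
\[
\beta_\p(M)=\dim(R/\p)-\inf(\kappa(\p)\Lotimes_AM).
\]

\begin{prop}\label{prop:global}
Suppose that $d=\dim(R)$ is finite. Let $M\in\D^-(A)$ and $b\in\mathbb Z$. If $\beta_\p(M)\le b$ for all $\p\in\Spec(R)$, then $\projdim_A(M)\le b$.
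\end{prop}
\begin{proof}
We use induction on $d$. Replacing $A$ by $R/\q$ and $M$ by $R/\q\Lotimes_AM$ does not change $\beta_\p(M)$ for primes $\p\supseteq\q$. By Lemma~\ref{lem:domain}, we may thus assume that $A=R$ is a domain of dimension $d$. Let $Q$ be its fraction field. A complex of vector spaces is isomorphic in the derived category to its cohomology, so the hypothesis at $\p=0$ says that
\begin{equation}\label{eq:generic}
Q\otimes_RM\text{ is a direct sum of objects }Q[j]\text{ with }j\le b-d.
\end{equation}
This settles the case $d=0$, where $R=Q$. Let $d>0$. We claim that for $X\in\D^-(R)$ and $c\in\mathbb Z$,
\begin{equation}\label{eq:claim}
\beta_\p(X)\le c\text{ for all }\p\ne0\quad\Longrightarrow\quad\projdim_R((Q/R)\Lotimes_RX)\le c+1.
\end{equation}

Let $F$ be flat and $s\neq0$, and put $Z=(F/sF)\Lotimes_RX$. By Lemma~\ref{lem:zorn} it suffices to show that $\projdim_R(Z)\le c+1$, and we may assume that $s$ is not a unit. Put $S=R/sR$ and regard $Z\cong S\Lotimes_R(F\otimes_RX)$ as an object of $\D^-(S)$. For a prime $\p$ containing $s$, the fibre
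\[
\kappa(\p)\Lotimes_SZ\cong(\kappa(\p)\otimes_RF)\otimes_{\kappa(\p)}(\kappa(\p)\Lotimes_RX)
\]
is a direct sum of copies of $\kappa(\p)\Lotimes_RX$. Since $\dim(S)<d$, induction gives $\projdim_S(Z)\le c$. For an $R$-module $N$ we have
\[
\RHom_R(Z,N)\cong\RHom_S(Z,\RHom_R(S,N)),
\]
and $\RHom_R(S,N)$ has cohomology only in degrees $0$ and $1$. So $\projdim_R(Z)\le c+1$, which proves \eqref{eq:claim}.

Apply \eqref{eq:claim} first with $X=R$ and $c=d-1$. This gives $\projdim_R(Q/R)\le d$, hence $\projdim_R(Q)\le d$, and hence $\projdim_R(Q\otimes_RM)\le b$ by \eqref{eq:generic}. Applying it with $X=M$ and $c=b$ gives $\projdim_R((Q/R)\Lotimes_RM)\le b+1$. For every $R$-module $N$ and every $i>b$, both outer terms of the exact sequence
\[
\Ext^i_R(Q\otimes_RM,N)\to\Ext^i_R(M,N)\to\Ext^{i+1}_R((Q/R)\Lotimes_RM,N)
\]
therefore vanish. Thus $\projdim_R(M)\le b$.
\end{proof}

To record exactly what the two propositions give, set
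\[
\delta(A)=\sup\{\dim(R/\q)-\amp(A_\q)\mid\q\in\Spec(R)\}.
\]
For primes $\q\subseteq\p$ we have $0\le\amp(A_\q)\le\amp(A_\p)\le\amp(A)$. It follows that the supremum is attained at one of the finitely many minimal primes, and that
\begin{equation}\label{eq:delta}
\dim(R)-\amp(A)\le\delta(A)\le\dim(R).
\end{equation}
The following result contains Theorem~\ref{A}.

\begin{thm}\label{thm:upper}
Let $0\ne M\in\Db(A)$ have finite flat dimension. Then
\[
\projdim_A(M)\le\delta(A)-\inf(M)\le\dim(R)-\inf(M).
\]
\end{thm}
\begin{proof}
By \eqref{eq:delta}, we may assume that $\dim(R)$ is finite, and only the first inequality needs proof. Given a prime $\p$, let $\q$ be the smallest member of a chain of primes of length $\hgt(\p)$ ending at $\p$. Then $\dim(R/\p)+\hgt(\p)\le\dim(R/\q)$ and $\amp(A_\q)\le\amp(A_\p)$. By Proposition~\ref{prop:fibre},
\[
\beta_\p(M)\le\dim(R/\p)+\hgt(\p)-\amp(A_\p)-\inf(M)\le\delta(A)-\inf(M).
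\]
Now apply Proposition~\ref{prop:global}.
\end{proof}

\begin{rem}
It is explained in \cite[Remark 5.3]{BSSW} that Theorem~\ref{A} does not follow by applying the theorem for rings to $R\Lotimes_AM$, for lack of control over the infimum of that complex. Proposition~\ref{prop:global} avoids the difficulty because it involves only the fibres, and these are the same for $M$ and for $R\Lotimes_AM$.
\end{rem}

\section{Realizing a given projective dimension}\label{sec:construction}
This section proves Theorem~\ref{B}, independently of Sections~\ref{sec:fibres} and~\ref{sec:global}. We begin with a well-known way of moving a chain of primes away from a given element.

\begin{lem}\label{lem:move}
Let $\p_0\subsetneq\p_1\subsetneq\p_2$ be primes of $R$, and let $s\in R\setminus\p_0$. There is a prime $\p_1'$ with $\p_0\subsetneq\p_1'\subsetneq\p_2$ and $s\notin\p_1'$.
\end{lem}
\begin{proof}
Work in the local domain $(R/\p_0)_{\p_2}$, which has dimension at least two. The primes minimal over $s$, if there are any, are finite in number and have height one by the principal ideal theorem. By prime avoidance, the maximal ideal contains an element $y\ne0$ lying in none of them. A prime minimal over $y$ has height one. It cannot contain $s$, since it would then be minimal over $s$. Take $\p_1'$ to be its preimage in $R$.
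\end{proof}

This lets us choose a long sequence whose Koszul complex, at a suitable prime, acquires no new cohomology in low degrees.

\begin{lem}\label{lem:sequence}
Let $L\in\Db(A)$ have finitely generated cohomology, and let $\p_0\subsetneq\dots\subsetneq\p_n$ be primes of $R$ with $n\ge1$. There are a non-maximal prime $\p\supseteq\p_0$ and elements $x_1,\dots,x_{n-1}\in\p$ such that $\inf(K(L;\underline x)_\p)\ge\inf(L_{\p_0})$.
\end{lem}
\begin{proof}
For $n=1$, take $\p=\p_0$ and the empty sequence. Let $n\ge2$ and put $H=\bigoplus_i\HH^i(L)$. The kernel of $H\to H_{\p_0}$ is finitely generated, so it is killed by some $s\notin\p_0$. By Lemma~\ref{lem:move} we may assume that $s\notin\p_1$, and then $H_{\p_1}\to H_{\p_0}$ is injective. Choose $x_1\in\p_1\setminus\p_0$. It acts invertibly on $H_{\p_0}$, hence injectively on $H_{\p_1}$. By \eqref{eq:koszul},
\[
\inf(K(L;x_1)_{\p_1})\ge\inf(L_{\p_1})\ge\inf(L_{\p_0}).
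\]
The result follows by induction on $n$, applied to $K(L;x_1)$ and the chain $\p_1\subsetneq\dots\subsetneq\p_n$.
\end{proof}

For $n=0$, Theorem~\ref{B} holds with $M=A$. Since $\inf(A_\q)\ge\inf(A)$ for every prime $\q$, the next theorem covers all other cases. It does not require $\dim(R)$ to be finite.

\begin{thm}\label{thm:construction}
Let $\q\in\Spec(R)$, and let $n$ be an integer with $1\le n\le\dim(R/\q)$. There is an $M\in\Db(A)$ with $\projdim_A(M)=n$, $\sup(M)=0$ and $\inf(M)\ge\inf(A_\q)$.
\end{thm}
\begin{proof}
Lemma~\ref{lem:sequence}, with $L=A$ and $\p_0=\q$, gives a non-maximal prime $\p$ and $x_1,\dots,x_{n-1}\in\p$ such that $K=K(A;\underline x)$ satisfies $\inf(K_\p)\ge\inf(A_\q)$. By finite generation, some $s\notin\p$ kills $\HH^i(K)$ for all $i<\inf(A_\q)$. Multiplying $s$ by an element of $\m\setminus\p$, for a maximal ideal $\m\supsetneq\p$, we may assume that $s$ is a non-zero non-unit in the domain $S=R/\p$.

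Set $M=K_s$. Then $M$ is bounded and $\inf(M)\ge\inf(A_\q)$. Also $\sup(M)=0$, because $M$ is non-positively graded and $\HH^0(M)=(R/(\underline x))_s$ surjects onto $S_s\ne0$.

The DG-module $A_s$ is the cokernel of the injective endomorphism $e_j\mapsto e_j-se_{j+1}$ of $\bigoplus_{j\ge0}Ae_j$, so $\projdim_A(A_s)\le1$. Each of the $n-1$ cones that produce $M$ from $A_s$ raises projective dimension by at most one. Hence $\projdim_A(M)\le n$.

Conversely, the $x_j$ act as zero on $S$, so $S\Lotimes_AM\cong K(S_s;\underline x)$ has $S_s[n-1]$ as a direct summand. Every $S$-linear map $S_s\to S$ has image in $\bigcap_js^jS$, which is zero by Krull's intersection theorem. Thus the non-zero $S$-module $S_s$ is not projective, and Lemma~\ref{lem:domain} gives $\projdim_A(M)\ge\projdim_S(S_s[n-1])\ge n$.
\end{proof}

\section{Computing the big finitistic projective dimension}\label{sec:fpd}
It remains to put the upper and lower bounds together. In view of \eqref{eq:delta} and the sentence preceding it, the following result proves Theorem~\ref{C}.

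\begin{thm}\label{thm:FPD}
If $\dim(R)$ is finite, then $\FPD(A)=\delta(A)$.
\end{thm}
\begin{proof}
Finite projective dimension implies finite flat dimension, so $\FPD(A)\le\delta(A)$ by Theorem~\ref{thm:upper}. For the converse, we show that $\FPD(A)\ge\dim(R/\q)+\inf(A_\q)$ for each prime $\q$. If $\dim(R/\q)\ge1$, apply Theorem~\ref{thm:construction} with $n=\dim(R/\q)$. If $\dim(R/\q)=0$, take $M=A_\q$. It has finite flat dimension, hence finite projective dimension by Theorem~\ref{thm:upper}. Moreover $\projdim_A(A_\q)\ge0$, since $\Ext^0_A(A_\q,\kappa(\q))\ne0$.
\end{proof}

Both ends of the interval in Theorem~\ref{C} are attained, by \cite[Theorem 8.5]{BSSW}. The formula recovers this and gives every value in between.

\begin{exa}
For a ring $B$, put $B_0=B$, and for $j>0$ let $B_j$ be the trivial extension DG-ring $B\ltimes B[j]$. Let $k$ be a field, let $B=k[t_1,\dots,t_d]$ with $d\ge0$, and let $0\le j\le n$. Then $A=B_j\times k_n$ has amplitude $n$ and $\dim(\HH^0(A))=d$. Its two minimal primes give $\FPD(A)=\max\{d-j,-n\}=d-j$.
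\end{exa}

We finish by comparing $\FPD(A)$ with the small finitistic projective dimension $\fpd(A)$, which is defined in the same way using only DG-modules with finitely generated cohomology. This comparison quotes results from \cite{BSSW}, and nothing above depends on it.

\begin{rem}
Suppose that $R$ is local. By \cite[Proposition 7.5 and Corollary 7.6]{BSSW} and \cite[Corollary 5.5]{ShCM}, one has $\fpd(A)\le\dim(R)-\amp(A)$, with equality precisely when $A$ is local-Cohen-Macaulay in the sense of \cite{ShCM}. It was asked in \cite[Remark 7.7]{BSSW} whether this property is equivalent to $\fpd(A)=\FPD(A)$, and Ferraro~\cite{Ferraro} showed that it is not. Theorem~\ref{thm:FPD} and \eqref{eq:delta} identify the missing condition: $\fpd(A)=\FPD(A)$ if and only if $A$ is local-Cohen-Macaulay and
\[
\amp(A)-\amp(A_\q)\le\dim(R)-\dim(R/\q)
\]
for every minimal prime $\q$ of $R$.
\end{rem}

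\end{document}
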